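\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cX}{\mathscr X}
\newcommand{\cU}{\mathscr U}
\newcommand{\cP}{\mathscr P}
\newcommand{\cA}{\mathscr A}
\newcommand{\cT}{\mathscr T}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Frac}{Frac}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
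\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Deformations in the Large of LVM Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An LVMB manifold is the quotient by $\C^m$ of a Seifert
$(\C^*)^{2m}$-bundle over a complete toric orbifold. We allow the base to
be any Moishezon orbifold of irregularity zero, and show that the resulting
class controls both small and large deformations.

Every small deformation of every LVM manifold belongs to this class. In a
smooth family over a disk with $b_1=0$, if uncountably many fibres belong
to it, then all do. Hence a family over an irreducible base which contains
one simply connected LVM manifold lies entirely in the class. The members
with $b_1=0$ whose base is a rational surface form a union of deformation
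equivalence classes. In particular, every threefold deformation equivalent
to a Calabi--Eckmann $S^3\times S^3$ is the orbit space of a holomorphic
flow on a Seifert $(\C^*)^2$-bundle over a rational orbifold surface.

For LVMB manifolds with arbitrary $b_1$, the limit theorem holds when the
limit has no nonconstant map to an abelian variety. A family over the
square shows that this condition cannot be dropped.
\end{abstract}

\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 32G05; Secondary 32J18, 32M05, 57S12.

\smallskip
\noindent\textbf{Keywords.}
LVM manifold, Calabi--Eckmann manifold, deformation in the large,
Moishezon orbifold, torus action, Gauduchon metric.

\tableofcontents

\section{Introduction}

Two compact complex manifolds are deformation equivalent if they are joined
by a chain of smooth holomorphic families over disks. To describe an
equivalence class, one needs a geometric structure which survives both
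small deformations and limits. For complex tori, the torus structure itself
does so \cite{Catanese}. An LVM manifold is a compact quotient of an open
subset of projective space by a diagonal action of $\C^m$
\cite{LV,Meersseman}, and this structure already fails the first test.
Katzarkov, Lee, Lupercio and Meersseman \cite{KLLM} show that resonances
among the weights can produce obstructed deformations, as well as
deformations of the open set itself.

What does an LVM manifold become when its complex structure is deformed,
perhaps far from the original one? The coordinates and the large torus
action can disappear. We show that a second proper action persists on the
space whose quotient is taken.

\begin{definition}\label{def:presentation}
A \emph{presentation of type $(m,d)$} of a compact connected complex
manifold $X$ is a complex manifold $U$ with commuting holomorphic actions
of $H=\C^m$ and $G_0=(\C^*)^{2m}$ such that:
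\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $H$ acts freely and properly, and $X=U/H$;
\item $G_0$ acts effectively and properly, and $Y=U/G_0$ is a compact
Moishezon space of dimension $d$ with $H^1(Y,\OO_Y)=0$.
\end{enumerate}
A \emph{generalized LVMB manifold} is a manifold admitting a presentation.
\end{definition}

Thus $\dim X=m+d$, the \emph{base} $Y$ has quotient singularities, and
there are two bundles
\[
 X\ \xleftarrow{\quad\C^m\quad}\ U\
 \xrightarrow{\quad(\C^*)^{2m}\quad}\ Y,
\]
the second a Seifert bundle. The group $H$ acts on $Y$, usually
nontrivially and possibly with a unipotent part.

The LVM manifolds, and the LVMB manifolds of Bosio \cite{Bosio}, have
presentations. There $U$ is a toric variety whose fan projects along
$\Re\Lie H$ bijectively onto a complete simplicial fan, and this fan is
polytopal exactly in the LVM case \cite{Battisti}. Both properties persist
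for a nearby rational subspace, which defines $G_0$. The base is toric, and
it is projective in the LVM case.

A principal complex torus bundle over a Moishezon manifold with
$h^{0,1}=h^{0,2}=0$ also has a presentation: write the fibre as
$(\C^*)^{2m}/\C^m$ and lift the structure group. This includes all simply
connected compact homogeneous complex manifolds.

\subsection{Small deformations}

Every sufficiently small deformation of an LVM manifold has a presentation
with projective base (Theorem~\ref{thm:small}). No condition is imposed on
the polytope, the indispensable labels, the curvature rank or the
resonances. Both bundles deform with $X$, and the new base is a locally
trivial deformation of a toric orbifold. Non-toric bases do occur
(Example~\ref{ex:nontoric}).

\subsection{Limits and deformation classes}

The main result is Theorem~\ref{thm:limit}. For a smooth family
$\cX\to\Delta$ whose fibres have $b_1=0$,
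\[
 \begin{gathered}
 X_t\text{ is generalized LVMB for uncountably many }t\\
 \Longrightarrow\quad X_t\text{ is generalized LVMB for every }t.
 \end{gathered}
\]
Nothing is assumed about metrics, Hodge numbers or automorphisms of the
remaining fibres. If uncountably many fibres are LVMB manifolds, $b_1$ may
be arbitrary. The conclusion then holds for each fibre without a
nonconstant holomorphic map to an abelian variety, in particular for each
fibre with $h^{1,0}=0$. It can fail for other fibres
(Example~\ref{ex:failure}).

The two theorems combine. If a family over an irreducible base contains one
LVM manifold with $b_1=0$, then all its fibres are generalized LVMB
manifolds (Corollary~\ref{cor:irreducible}). For $d=2$ we can follow
arbitrary chains of families: the manifolds with $b_1=0$ and a presentation
over a rational surface form a union of deformation equivalence classes
(Theorem~\ref{thm:classes}). This covers every manifold deformation
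equivalent to a simply connected LVM manifold over a polygon. The first
example is the Calabi--Eckmann threefold \cite{CE}.

\subsection{The proofs}

A presentation is recovered from an algebra of functions which are finite
under $H$. The weights of this algebra play the role of the LVM
configuration. A limit could destroy the structure in four ways, and each
needs a separate argument.

The weights could escape to infinity. Gauduchon metrics confine them to a
cone, and Poincar\'e series then exclude escape
(Section~\ref{sec:weights}). The vector fields of the torus could acquire
poles. A comparison of algebraic and analytic independence excludes poles
for a suitable subtorus (Lemma~\ref{lem:Siegel}). The limiting weights
could violate weak hyperbolicity. This is excluded by a volume bound for a
family of compact tori (Section~\ref{sec:admissible}). Finally, the
limiting action could fail to be proper. Recurrence of the orders of
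vanishing of functions gives properness (Proposition~\ref{prop:proper}).

For small deformations, the difficulty is to extend the bundle $U\to X$.
Its obstruction is a commutator, and it vanishes by a trace computation.

\subsection{Earlier work}

Small deformations were known for particular LVM manifolds. Akao treated
Calabi--Eckmann manifolds \cite{Akao}, Haefliger treated Hopf manifolds
\cite{Haefliger}, and Loeb--Nicolau studied products of spheres defined by
holomorphic flows \cite{LN}. Meersseman proved universality of the weight
family under a codimension condition and a condition on the weights
\cite{Meersseman}. Madera determined the Kuranishi families in type
$(2,6,4)$ \cite{Madera}. He notes that the problem is open for almost all
topological types, and for general LVM structures on $S^3\times S^3$.

The paper \cite{KLLM} computes tangent cohomology in the minimally stable
full-rank case, and gives a criterion for semiuniversality of the weight
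family. Lemma~\ref{lem:cohomology} adapts its decomposition of a Koszul
descent complex into torus weights. The relation between LVM manifolds and
toric orbifolds is due to Meersseman--Verjovsky \cite{MV}. Quotients of
the kind in Definition~\ref{def:presentation}, with non-toric base, occur
in \cite{ST}; see also \cite{IK} for compact Lie groups.

Deformations in the large were described by Catanese for tori and for
torus bundles over curves of genus at least two \cite{Catanese}, and by
Rollenske for classes of nilmanifolds \cite{Rollenske}. These arguments
rest on the Albanese map, which is trivial in our main case. The global
moduli problem is formulated in \cite{Teich}.

The case $m=0$ of Theorem~\ref{thm:limit} concerns limits of Moishezon
manifolds and is not new; see the work of Popovici, Barlet, Rao--Tsai and
Rao \cite{Popovici,Popovici2,Barlet,RT,Rao}. We take from them the control
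of divisors by Gauduchon metrics. Their general fibres satisfy the
$\partial\dbar$ lemma, which our main examples do not. Divisors can escape
in families with $b_1=1$ \cite{FP}.

Lemma~\ref{lem:Siegel} follows the pattern of Ax's theorem \cite{Ax}. The
two arguments with a Jacobian of least order are versions of Zariski's
argument for divisorial valuations. The last step of
Lemma~\ref{lem:escape} adapts Borel's proof of the monodromy theorem
\cite{Schmid}.

\subsection{Organization and remaining questions}

Part~I relates presentations to algebras of finite functions. Part~II
treats small deformations and Part~III treats limits. Part~IV contains the
global consequences and the examples.

We do not give equations for the Kuranishi space, nor decide which
presentations are deformation equivalent to one another. For $d\geq3$, the
base of a limit is only shown to be Moishezon. That property is not open,
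so our description of entire equivalence classes is restricted to $d=2$.

\subsection{Notation}

A \emph{family} is a smooth proper holomorphic map with connected fibres,
and $\Delta$ is a disk. We write $\mathscr M(X)$ for the field of
meromorphic functions and $\Theta_X$ for the tangent sheaf.

For a principal $H$-bundle $U\to X$, choose a smooth equivariant map
$\rho:U\to H$. Then
\[
 \alpha=(\alpha_1,\ldots,\alpha_m)=\dbar\rho
\]
is an $H$-valued $\dbar$-closed form on $X$ which classifies $U$. The
bundle is \emph{nondegenerate} if the $[\alpha_j]$ are linearly independent
in $H^1(X,\OO_X)$.

Let $P\to X$ be a principal bundle with group $K=H\times(\C^*)^e$, and put
$N=\dim P$. We call $P$ nondegenerate if $U=P/(\C^*)^e$ is. The character
group of $K$ is $\widehat K=H^\vee\times\Z^e$. A function on $P$ is
\emph{finite} if its $K$-translates span a finite-dimensional space. The
finite holomorphic functions form an algebra $A(P)$, which is the sum of
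its generalized weight spaces. The eigenfunctions of weight $\kappa$ are
the sections of a line bundle $L_\kappa$ on $X$.

\subsection{Standard facts}

Compact Moishezon spaces are proper algebraic spaces and satisfy GAGA
\cite{Artin}. The identity component of the automorphism group of such a
space is an algebraic group acting algebraically; compare \cite{Fujiki}.
A proper holomorphic action of an algebraic torus has finite stabilizers
and holomorphic slices. Quotient singularities are rational and
$\Q$-factorial. Hence the numbers $h^q(Y,\OO_Y)$ are stable birational
invariants of our bases. A Moishezon surface with rational singularities
is projective \cite{Brenton}.

\part{Finite functions and torus actions}

\section{Independence of finite functions}

On a compact manifold, algebraically independent meromorphic functions have
independent differentials. We need the same statement for finite functions
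on $P$. Theta functions show that abelian varieties must be excluded.

\begin{lemma}[Weights and independence]\label{lem:Siegel}
Suppose that $P$ is nondegenerate and that $X$ has no nonconstant
holomorphic map to an abelian variety.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item The weights of meromorphic eigenfunctions form a finitely generated
group $M$. For a fixed norm $\|\cdot\|$ on $M\otimes\R$, the weights of
holomorphic eigenfunctions satisfy $\|\kappa\|\leq C(1+|\kappa|)$, where
$|\cdot|$ is the Euclidean norm on $\widehat K$.
\item Algebraically independent elements of $A(P)$ have generically
independent differentials.
\end{enumerate}
\end{lemma}

\begin{proof}
After modifying $X$, assume that its algebraic reduction is a holomorphic
map $X\to Z$ with connected fibres onto a projective manifold. The
hypothesis gives $b_1(Z)=0$. Let $D\subset X$ be a divisor. Over a Zariski
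open set $Z^\circ$, the map $X\setminus D\to Z$ is a topological fibre
bundle. Let $P_z$ be the part of $P$ over its fibre at $z$. This manifold
is connected.

\emph{Claim.} If an eigenfunction $s$ is a unit on the general $P_z$ and
$d\log s$ is exact there, then its weight is zero.

Shrink $Z^\circ$ so that $s$ is a unit on $P^\circ=\bigcup_zP_z$. By the
Leray sequence, the class of $d\log s/2\pi i$ comes from
$H^1(Z^\circ,\Q)$. Since $b_1(Z)=0$, this group is spanned by the classes
of algebraic units. Hence $s^k/g$ has a single-valued logarithm on
$P^\circ$ for some $k\geq1$ and $g\in\mathscr M(Z)$. It therefore has no
zeros or poles on $P$, and the logarithm extends to $P$. Restriction to a
$K$-orbit shows that the weight of $s$ is some $\lambda\in H^\vee$. The
function $\log(s^k/g)-k\lambda(\rho)$ descends to $X$, and its $\dbar$ is
$-k\lambda(\alpha)$. Nondegeneracy gives $\lambda=0$, proving the claim.

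Now take
\begin{itemize}[nosep]
\item a transcendence basis $g_1,\ldots,g_a$ of $\mathscr M(X)$;
\item eigenfunctions $s_1,\ldots,s_r$ with $\Z$-independent weights;
\item meromorphic functions $u_1,\ldots,u_l$ on $P$ such that the maps
$\zeta\mapsto\zeta u_j$ send $\Lie K$ to $\mathscr M(X)$ and are linearly
independent over $\mathscr M(X)$.
\end{itemize}
We show that
\begin{equation}\label{eq:independent}
 \text{the forms }dg_h,\ d\log s_i,\ du_j
 \text{ are generically independent.}
\end{equation}
Modulo the $dg_h$, the other forms are $K$-invariant. A minimal relation
among them, with one coefficient equal to one, thus has coefficients in
$\mathscr M(X)$. Let $D$ contain the divisors of the $s_i$ and the poles of
the $u_j$. On a general $P_z$ the relation has constant coefficients. By
the claim, the integral classes of the $d\log s_i/2\pi i$ in $H^1(P_z)$
are independent over $\Z$, hence over $\C$. Their coefficients therefore
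vanish. Contraction with $\Lie K$ removes the remaining coefficients.

(i) By \eqref{eq:independent}, $r\leq N$. Take $r$ maximal. A power of any
eigenfunction $s$ is a monomial in the $s_i$ times an element of
$\mathscr M(X)$, so $s$ is a unit on the general $P_z$. The class of
$d\log s/2\pi i$ is a section of the local system $H^1(P_z,\Z)$ on
$Z^\circ$, and it depends only on the weight. By the claim, this embeds $M$
in a finitely generated group.

It remains to bound the winding number of a holomorphic eigenfunction
along a fixed embedded loop in a fibre. Average over a tube of parallel
loops, each contained in a fibre. The winding number becomes
$\int d^c\log|s|\wedge\psi$, for a fixed smooth form $\psi$ with compact
support in $P$. Let $\tilde\rho$ be a smooth equivariant map from $P$ to
$K/(S^1)^e$. The function $u=\log|s|-(\log|\kappa|)(\tilde\rho)$, where
$\log|\kappa|$ now denotes the logarithmic modulus of the character,
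descends to $X$. Its complex Hessian is bounded below by a fixed Hermitian
form times $-C|\kappa|$. Normalize $s$ by $\sup u=0$. Compactness of
quasi-plurisubharmonic functions gives $\|u\|_{L^1}\leq C'(1+|\kappa|)$,
and the bound follows.

(ii) Place the given functions in a finite-dimensional $K$-module. Divide
each generalized weight space by an eigenfunction which it contains. The
quotients generate a domain $R$ of finite type over $\mathscr M(X)$. The
vector group $\Lie K\otimes\mathscr M(X)$ acts on $R$ by locally nilpotent
derivations, and the invariant field is $\mathscr M(X)$. By Rosenlicht's
theorem there is a dense orbit, and orbits of unipotent groups on affine
varieties are closed. Thus $\operatorname{Spec}R$ is a torsor, necessarily
trivial, under a quotient of the vector group. This means that
$R=\mathscr M(X)[u_1,\ldots,u_l]$ with $u_j$ as above. The given functions
are therefore algebraic over $\C(g,s,u)$, and \eqref{eq:independent} proves
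the assertion.
\end{proof}

\section{Graded structures and proper actions}

Unless stated otherwise, $K=H\times\C^*$ from now on. Put
$\mathfrak k=K/S^1=H\times\R$. We formulate weak hyperbolicity in terms of
finite functions, and show that it produces a proper torus action.

\begin{definition}
A \emph{graded structure} on $P$ consists of a finitely generated subgroup
$M\subset\widehat K$, an effective holomorphic action of
$G=\Hom(M,\C^*)$ on $P$ commuting with $K$, and a $K$-stable subalgebra
\[
 B=\bigoplus_{\kappa\in M}B_\kappa\subset A(P).
\]
We require that $B_\kappa$ have generalized $K$-weight $\kappa$ and
$G$-weight $\kappa$, and that $B$ contain $N$ functions with generically
independent differentials.
\end{definition}

The inclusion $M\subset\widehat K$ gives a homomorphism $K\to G$. The two
resulting actions of $\C^*$ agree on $B$, hence on $P$. Thus
$\overline G=G/\C^*$ acts on $U=P/\C^*$. Define
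\[
 \nu:\mathfrak k\longrightarrow\Hom(M,\R)\subset\Lie G,
 \qquad \nu(b)(\kappa)=\log|\kappa(b)|.
\]
Write $\xi_v$ for the vector field of $v\in\Lie G$. The graded structure is
\emph{admissible} if $\xi_{\nu(b)}$ has no zero on $P$ for $b\neq0$.

\begin{lemma}\label{lem:leading}
Let $p\in P$. If a holomorphic vector field $\xi$ satisfies
$\ord_p(\xi f)\geq\ord_pf$ for every $f\in B$, then $\xi(p)=0$.
\end{lemma}

\begin{proof}
Among the $f_1,\ldots,f_N\in B$ which vanish at $p$ and have nonzero
Jacobian $J$, minimize the nonnegative integer
$\ord_pJ-\sum_i(\ord_pf_i-1)$. Suppose that their leading forms satisfy a
weighted homogeneous relation $R$, and take $R$ of least weighted degree.
Some $\partial_iR$ does not vanish on the leading forms. Replacing $f_i$ by
$R(f)$ raises $\ord_pJ$ by $\deg R-\ord_pf_i$, and raises $\ord_pf_i$ by
more. This contradicts minimality, so the leading forms are algebraically
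independent. By hypothesis, their derivatives in the direction $\xi(p)$
vanish. Hence $\xi(p)=0$.
\end{proof}

\begin{proposition}[Properness]\label{prop:proper}
For an admissible graded structure,
\begin{equation}\label{eq:drift}
 \rho\bigl(\exp\nu(b)\cdot u\bigr)-\rho(u)=b+o(|b|)
 \qquad(b\in H,\ |b|\to\infty),
\end{equation}
uniformly in $u\in U$. Let $G_0\subset\overline G$ be a subtorus of
dimension $2m$ whose real cocharacter space is sufficiently close to the
image of $\nu(H)$. Then $G_0$ acts properly on $U$, with compact quotient.
In any deformation of $U\to X$ as an $H$-bundle with $\overline G$-action,
$G_0$ acts properly near the central fibre, with quotient proper over the
base.
\end{proposition}

\begin{proof}
Extend $\rho$ to a smooth equivariant map $\tilde\rho:P\to\mathfrak k$. Fix
$b\in H$ and let $\varphi_\tau=\exp\nu(\tau b)$, for $\tau\in\R$. The
difference $\tilde\rho(\varphi_\tau p)-\tilde\rho(p)$ is the integral, along
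the induced flow on $X$, of a smooth $\mathfrak k$-valued function. Let
$b'$ be the mean of this function for an ergodic invariant probability
measure. We prove that $b'=b$.

The ergodic theorem and Poincar\'e recurrence give $p\in P$, times
$\tau_j\to\infty$ and elements $k_j\in K$ such that
\[
 p_j=k_j^{-1}\varphi_{\tau_j}p\longrightarrow p,
 \qquad [k_j]=\tau_jb'+o(\tau_j)\quad\text{in }\mathfrak k.
\]
Fix a finite-dimensional $K$-stable subspace $V\subset B$ and an integer
$l$. The space $V$ is graded, hence $G$-stable. Put
\[
 I(q)=\{f\in V:\ord_qf\geq l\}.
\]
Then $I(p_j)$ is the image of $I(p)$ under pullback by
$k_j\varphi_{-\tau_j}$. These spaces have the same dimension $a$, so
$I(p_j)\to I(p)$ in the Grassmannian.

On the generalized weight space of weight $\kappa$ in $\Lambda^aV$, this
pullback multiplies norms by
\[
 \exp\bigl(\tau_j\,\nu(b'-b)(\kappa)+o(\tau_j)\bigr),
\]
because the unipotent part of $k_j$ and its inverse grow polynomially.
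Convergence forces $\nu(b'-b)$ to take the same value on all weights
occurring in the Pl\"ucker vector of $I(p)$. Thus $\xi_{\nu(b'-b)}$
preserves $I(p)$. This holds for every $V$ and $l$.
Lemma~\ref{lem:leading} and admissibility give $b'=b$.

All invariant measures therefore have mean $b$, so the time averages
converge uniformly on $X$. Given $\varepsilon>0$ and a unit vector $b$,
there is a time $\tau$ at which the error in \eqref{eq:drift} is smaller
than $\varepsilon\tau$ for all $u$. The same holds for nearby unit vectors.
Iteration and compactness of the unit sphere prove \eqref{eq:drift}.

Choose $R$ such that the error is smaller than $R/2$ for $|b|=R$. This
remains true for a linear map $\nu'$ close to $\nu$, and on nearby fibres
of a deformation. By iteration,
\[
 \bigl|\rho(\exp\nu'(b)\cdot u)-\rho(u)-b\bigr|\leq|b|/2+C
 \qquad(b\in H).
\]
Hence $\exp\nu'(H)$ acts properly. By Brouwer degree, each of its orbits
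meets $\rho^{-1}(0)$, which is diffeomorphic to $X$. When $\nu'(H)$ is the
real cocharacter space of $G_0$, the group $G_0$ is the product of
$\exp\nu'(H)$ and a compact torus.
\end{proof}

\section{Models and their cohomology}

We now attach an admissible graded structure to every presentation. The
factor $\C^*$ in $K$ carries a big line bundle on the base.

\begin{definition}
A \emph{model} of $X$ is a $K$-bundle $P\to X$ with
$\operatorname{trdeg}A(P)\geq N$, together with a commuting, effective and
proper action of an algebraic torus $G_1\supset\C^*$ of dimension $2m+1$
such that $Y=P/G_1$ is compact.
\end{definition}

\begin{lemma}\label{lem:model}
For a model, $A=A(P)$ is the sum of the $G_1$-weight spaces of $\OO(P)$.
The space $Y$ is Moishezon, $\mathscr M(Y)=(\Frac A)^{G_1}$, and $\Frac A$
is purely transcendental over $\mathscr M(Y)$. A model with
$H^1(Y,\OO_Y)=0$ gives the presentation $P/\C^*$, and every presentation
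arises in this way.
\end{lemma}

\begin{proof}
A $G_1$-weight space is the space of sections of a coherent sheaf on $Y$.
It is finite-dimensional and $K$-stable, so it lies in $A$. Conversely, the
functions annihilated by a given ideal of finite codimension in
$\operatorname{Sym}\Lie K$ are sections of a vector bundle on $X$. They
form a finite-dimensional $G_1$-module.

The field $\Frac A$ is purely transcendental, of degree at most $2m+1$,
over its $G_1$-invariants. These invariants therefore have transcendence
degree $\dim Y$. Some weight thus defines a big $\Q$-line bundle on $Y$.
A multiple of it defines a birational map, so the invariants form all of
$\mathscr M(Y)$.

Given a presentation, choose a big line bundle $L$ on $Y$ with a nonzero
section. Let $P$ be the pullback to $U$ of $L^{-1}$ minus its zero section.
The vector fields of $H$ on $Y$ lift to $L$, since $H^1(Y,\OO_Y)=0$. The
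commutators of the lifts are scalars. They have trace zero on $H^0(Y,L)$,
so they vanish. Hence $P$ is a $K$-bundle over $X$ with a commuting action
of $G_1=G_0\times\C^*$. Every $G_0$-weight sheaf has sections after
twisting by a power of $L$, so $\operatorname{trdeg}A\geq N$.
\end{proof}

In particular, the stable birational type of $Y$ depends only on $P$.

\begin{proposition}[The graded structure of a model]\label{prop:structure}
Let $P$ be a model, and let $M$ be the group generated by the weights of
$A(P)$. Then $P$ is an algebraic space, and $K$ acts through a Zariski
dense subgroup of a commutative linear algebraic group $G\times G_u$, with
$G=\Hom(M,\C^*)$ and $G_u$ unipotent. This gives an admissible graded
structure with $B=A(P)$.

Every nonempty closed analytic subset invariant under $K$, $G$ and $G_1$
contains a $G_1$-orbit which is stable under $K$ and $G$. On any such
orbit, $K$ acts by translations through $K\to G$.
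\end{proposition}

\begin{proof}
The compact space $(P\times(\PP^1)^{2m+1})/G_1$ contains $P$ as a Zariski
open subset, and the elements of $A(P)$ are meromorphic on it. It is
therefore Moishezon. Consider its automorphisms which preserve $P$ and
commute with $G_1$. Their identity component is an algebraic group. It is
linear, since it acts faithfully on a finite sum of weight spaces which
generates $\Frac A(P)$. The Zariski closure of $K$ in this group is the
product of a torus $G$ and a unipotent group. The weights of $G$ on $A(P)$
generate its character group, which injects into $\widehat K$ by density.
This gives the graded structure.

The image in $Y$ of a closed invariant subset is algebraic. By Borel's
fixed point theorem, it contains a fixed point of $G\times G_u$. The fibre
$O$ over a fixed point is a $G_1$-orbit, hence an algebraic torus. The
group $G\times G_u$ acts on $O$ by translations, so $G_u$ acts trivially.

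If $\xi_{\nu(b)}$ has a zero, take such an orbit in its zero set. Since $K$
acts properly on $O$, the map $\mathfrak k\to O/(S^1)^{2m+1}$ is injective.
The image of $b$ is that of $\nu(b)$, which is zero. Hence $b=0$.
\end{proof}

By Proposition~\ref{prop:proper}, we can replace $G_1$ by a subtorus of
$G$. We then call the model \emph{adapted}. This changes neither $P$, nor
the action of $G$, nor the numbers $h^q(Y,\OO_Y)$.

The stable orbits give compact tori in $X$. Their periods are controlled by
the forms $\alpha_j$.

\begin{lemma}[Period estimate]\label{lem:period}
Let $O\cong(\C^*)^{2m+1}$ be a closed submanifold of a $K$-bundle $P$, on
which $K$ acts by translations. Let
$\lambda_1,\ldots,\lambda_{2m}\in H^\vee$ be the weights of a basis of
characters of $O/\C^*$. Then $F=O/K$ is a compact complex torus, the
$\alpha_j$ restrict to a basis of $H^1(F,\OO_F)$, and
\[
 \Bigl|\int_F\theta\wedge\bar\theta\Bigr|
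 \geq\frac{c_m}{|\det_\R(\lambda_1,\ldots,\lambda_{2m})|},
 \qquad\theta=\alpha_1\wedge\cdots\wedge\alpha_m,
\]
where $c_m>0$ depends only on $m$.
\end{lemma}

\begin{proof}
Properness of $K$ makes the $\lambda_j$ a real basis of $H^\vee$, so $F$ is
a compact torus. If $x_j$ is the $j$th character, then
$x_je^{-\lambda_j(\rho)}$ is a smooth nowhere zero function on $F$. These
functions define a basis $e_j$ of $H^1(F,\Z)$, and the $(0,1)$-part of
$e_j$ has Dolbeault class $-[\lambda_j(\alpha)]/2\pi i$. Thus the
$[\alpha_j]$ span $H^1(F,\OO_F)$.

Let $\theta_0$ be the translation-invariant form in the Dolbeault class of
$\theta$. The identity $|\int e_1\wedge\cdots\wedge e_{2m}|=1$ gives the
stated formula, with equality, for $\theta_0$. By Stokes' theorem,
$\int\theta\wedge\bar\theta_0=\int\theta_0\wedge\bar\theta_0$. Apply the
Cauchy--Schwarz inequality.
\end{proof}

Let $T$ be the maximal compact subgroup of $\overline G$. Its character
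group is $M^0=M\cap H^\vee$. A subscript $\chi\in M^0$ denotes the
$T$-weight space.

\begin{lemma}[Cohomology]\label{lem:cohomology}
Let $P$ be a model with $H^1(Y,\OO_Y)=0$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $T$ acts trivially on $H^\bullet(X,\OO_X)$ and on
$H^\bullet(X,\Theta_X)$.
\item The $[\alpha_j]$ form a basis of $H^1(X,\OO_X)$. If
$H^q(Y,\OO_Y)=0$ for all $q>0$, then $H^\bullet(X,\OO_X)$ is the exterior
algebra on this basis.
\item For $\lambda\in M^0$, the complex
\[
 \Bigl(A^{0,\bullet}(X)\otimes\C[w_1,\ldots,w_m]e^{\lambda(w)},\
 \dbar+\sum_j\alpha_j\partial_j\Bigr),\qquad
 \partial_j=\partial/\partial w_j,
\]
has finite-dimensional cohomology $H^\bullet(U,\OO_U)_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the model adapted. Let $E$ be $\OO_U$ or $\Theta_U$, and let $E_X$ be
its descent to $X$. By the holomorphic Poincar\'e lemma along the fibres,
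the Koszul complex of $\Lie H$ acting on $A^{0,\bullet}(U,E)$ computes
$H^\bullet(X,E_X)$. Integration over $T$ splits off its part of weight
$\chi$ and gives a spectral sequence
\begin{equation}\label{eq:ss}
 H^p\bigl(\Lie H,H^q(U,E)_\chi\bigr)\Longrightarrow H^{p+q}(X,E_X)_\chi.
\end{equation}
The map $U\to Y$ is Stein. Hence $H^q(U,E)_\chi$ is a direct summand of
the cohomology on $Y$ of the coherent sheaf of sections of $G_0$-weight
$\chi|_{G_0}$. By GAGA it is a finite-dimensional algebraic representation
of $G\times G_u$. Its only generalized $H$-weight is therefore $\chi$, and
\eqref{eq:ss} vanishes for $\chi\neq0$. The exact sequence
\[
 0\longrightarrow\Lie H\otimes\OO_X\longrightarrow(\Theta_U)_X
 \longrightarrow\Theta_X\longrightarrow0
\]
now gives (i). Since $H^q(U,\OO_U)_0$ is a summand of $H^q(Y,\OO_Y)$, the
case $\chi=0$ gives (ii).

The complex in (iii) is the direct limit of the Dolbeault complexes of the
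bundles $(\OO_U\otimes W_l)_X$. Here $W_l=\C[w]_{<l}e^{\lambda(w)}$, with
$H$ acting by inverse translations and $T$ acting trivially. In the
corresponding spectral sequence only $\chi=\lambda$ contributes. For a
finite-dimensional nilpotent $\Lie H$-module $V$, the Koszul cohomology of
$V\otimes\C[w]$ is $V$, in degree zero. This proves (iii).
\end{proof}

\part{Small deformations}

\section{Extension of the two bundles}

Lemma~\ref{lem:cohomology}(i) extends the action of $T$ to every small
deformation. To extend $U$, we must show that $h^{0,1}$ does not drop. The
obstruction lies in $H^2(X,\OO_X)$, which is nonzero for $m\geq2$. In the
next two results, $P$ is a model with $H^q(Y,\OO_Y)=0$ for all $q>0$. Put
\[
 e(\lambda)=\sum_q(-1)^q\dim H^q(U,\OO_U)_\lambda .
\]

\begin{lemma}\label{lem:span}
The $\lambda\in M^0$ with $e(\lambda)\neq0$ span $H^\vee$ over $\C$.
\end{lemma}

\begin{proof}
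Suppose that they all vanish on some $b\neq0$. Their annihilator in
$\Hom(M^0,\R)$ is a rational subspace containing the image of $\nu(b)$,
which is nonzero. We can thus choose $G_0$ in
Proposition~\ref{prop:proper} to contain a nonzero cocharacter in this
annihilator. For $\chi_0$ in a subgroup of finite index of the characters
of $G_0$, the weight sheaf $\OO_{\chi_0}$ is a line bundle on $U/G_0$. Its
Euler characteristic
\[
 \sum_{\lambda|_{G_0}=\chi_0}e(\lambda)
\]
is a polynomial in $\chi_0$. It equals one at the origin and vanishes
outside a hyperplane, which is impossible.
\end{proof}

\begin{proposition}\label{prop:lift}
The bundle $U\to X$ extends to the Kuranishi family of $X$.
\end{proposition}

\begin{proof}
By Grauert's comparison theorem, it suffices to lift the $[\alpha_i]$
successively over Artinian bases. Let $R'\to R$ be a small extension with
kernel $\C\varepsilon$. A deformation over $R'$ is given by a differential
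$\dbar'$ on the algebra $A^{0,\bullet}(X)\otimes R'$. Suppose that the
$\alpha_i$ have closed lifts over $R$. By Lemma~\ref{lem:cohomology}(ii),
we can lift these to $R'$ so that
\[
 \dbar'\alpha_i=\varepsilon\sum_{j<k}c^i_{jk}\,\alpha_j\wedge\alpha_k,
 \qquad c^i_{jk}=-c^i_{kj}\in\C.
\]
We show that $c=0$. On $\C[w]e^{\lambda(w)}\otimes R'$, define
\[
 D_j^\pm=\partial_j\pm\frac\varepsilon2\sum_{i,k}c^i_{jk}w_k\partial_i .
\]
Since $\varepsilon^2=0$,
\[
 [D_j^\pm,D_k^\pm]=\mp\varepsilon\sum_ic^i_{jk}\partial_i,
 \qquad[D_j^+,D_k^-]=0.
\]
Therefore $\dbar'+\sum_j\alpha_jD_j^+$ has square zero, and the $D_k^-$
commute with it. We obtain a bounded complex of free $R'$-modules which
deforms the complex of Lemma~\ref{lem:cohomology}(iii). It is homotopy
equivalent to a finite free complex. Its endomorphisms thus have a
supertrace, which vanishes on commutators. The operator
$\partial_i-\lambda_i$ is locally nilpotent, so
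\[
 0=\operatorname{str}[D_j^-,D_k^-]
  =\varepsilon\,e(\lambda)\sum_ic^i_{jk}\lambda_i .
\]
Lemma~\ref{lem:span} gives $c=0$.
\end{proof}

\begin{theorem}[Small deformations]\label{thm:small}
Let $X$ have a presentation of type $(m,d)$ with $H^q(Y,\OO_Y)=0$ for
$q>0$. Let $\cX\to S$ be a family over a manifold, with $X_0=X$. After
shrinking $S$, there are a principal $H$-bundle $\cU\to\cX$ and a commuting
proper action of $G_0=(\C^*)^{2m}$ over $S$ such that $\cU/G_0\to S$ is a
proper, locally trivial deformation of a Moishezon orbifold stably
birational to $Y$. Its fibres satisfy $H^q(Y_s,\OO)=0$ for $q>0$.

If $X$ is an LVM manifold, or if $d\leq2$, the $Y_s$ can be taken
projective. In these cases every sufficiently small deformation of $X$ has
a presentation of type $(m,d)$ with projective base.
\end{theorem}

\begin{proof}
Kuranishi's construction, carried out with an invariant metric, is
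equivariant for the compact group $T$; see \cite{Doan}. Since $T$ acts
trivially on $H^1(X,\Theta_X)$, it acts fibrewise on the Kuranishi family,
and hence on $\cX$.

By Proposition~\ref{prop:lift}, the class of $\alpha$ extends to the class
of a $\dbar$-closed $H$-valued form on $\cX$. Average this form over $T$.
Its class on $X_0$ does not change, and it now defines an $H$-bundle $\cU$
with a $T$-action. On $U_0=U$ this is the given action, because two lifts
differ by a homomorphism $T\to H$. Vertical $H$-invariant vector fields on
$\cU$ are complete, so the action extends to $\overline G$.

Proposition~\ref{prop:proper} provides $G_0$, and Lemma~\ref{lem:model}
describes $Y_0$. Holomorphic slices identify $\cU/G_0$ locally with the
product of $S$ and a quotient singularity. Semicontinuity gives the
vanishing of $H^q(Y_s,\OO)$.

If $X$ is LVM, use as model the cone over $U$ in the coordinate space. Then
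$\overline G$ lies in the coordinate torus, and the image of $\nu(H)$ is
$\Re\Lie H$. For $G_0$ close to it, the fan of $Y_0$ is polytopal. If
$d\leq2$, then $Y_0$ is automatically projective. In both cases an ample
line bundle extends, since $H^2(Y_0,\OO)=0$, and it stays ample. For the
last assertion, apply the result along the compact fibre over the origin
of a resolution of the reduced Kuranishi space.
\end{proof}

\part{Limits}

\section{Continuation of the weights}\label{sec:weights}

In this part $\pi:\cX\to\Delta$ is a family of $n$-folds satisfying one of
two hypotheses:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $b_1(X_t)=0$, and uncountably many fibres have a presentation of type
$(m,d)$;
\item uncountably many fibres are LVMB manifolds of type $(m,d)$.
\end{enumerate}
Call these fibres \emph{good}. By Lemma~\ref{lem:cohomology}, the sheaf
$R^1\pi_*\OO$ has rank $m$. The weights of the good fibres continue
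analytically in $t$, possibly with infinitely many branches. We show that
they reach every fibre.

\subsection{Curves in a cone}

\begin{lemma}[No escape]\label{lem:escape}
Let $C\subset\Delta\times\C^l$ be a closed irreducible analytic curve.
Suppose that $|x|\geq1$ and $\Re\phi(x)\geq\varepsilon|x|$ for all
$(t,x)\in C$, where $\phi$ is a complex linear form and $\varepsilon>0$.
Suppose also that each fibre $C_t$ generates a finitely generated subgroup
of $\C^l$, whose word norm is $O(|x|)$ on $C_t$. Then $C\to\Delta$ is
surjective.
\end{lemma}

\begin{proof}
\emph{Step 1: linear monodromy.}
Consider an irreducible component of a fibre power of $C$ over $\Delta$.
The minimum of $\sum_i\Re\phi(x_i)$ over its fibre at $t$ is a
superharmonic function of $t$, equal to $+\infty$ exactly off its image.
The complement of the image is therefore closed and polar.

Choose $t_1$ outside these countably many polar sets. Avoid also the
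countably many points over which a fibre power is singular or ramified, or
an integral combination of the $x_i$ has an isolated zero on a component.
Put $\Xi=C_{t_1}$, and let $\Lambda\cong\Z^r$ be the group it generates.
We may identify $\Lambda$ with a group of germs at $t_1$.

Choose finitely many generators in $\Xi$. Let $\widetilde C$ be the
normalization of the component of the fibre power through them, with base
point $s_1$. Each $x\in\Lambda$ continues to a holomorphic map
$s\mapsto x(s)$ on $\widetilde C$. Continuation from $s_1$ to another point
over $t_1$ gives an injective endomorphism $\gamma$ of $\Lambda$ with
$\gamma\Xi\subset\Xi$. Continuation along the reverse path is then defined
on all of $\Lambda\otimes\Q$, and also sends $\Xi$ into $\Xi$. Hence
$\gamma\in\operatorname{GL}(\Lambda)$, and it defines an automorphism of
$\widetilde C$ over $\Delta$.

Let $\Gamma$ be the group of these automorphisms. Every component of
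$\widetilde C\times_\Delta\widetilde C$ meets the fibre over $t_1$, so it
is the graph of an element of $\Gamma$. Thus $\widetilde C$ is a branched
Galois covering of its image $\Omega$, ramified exactly at the points with
nontrivial stabilizer. It suffices to prove that $\Omega=\Delta$.

\emph{Step 2: missing points and branch values are discrete.}
Perturb $\phi$ so that it is injective on $\Lambda$. Define
\[
 y:\widetilde C\to\Hom(\Lambda,\C),\qquad y(s)(x)=\phi(x(s)),
 \qquad\eta=\Re y.
\]
Let $\mathcal K\subset\Lambda\otimes\R$ be the interior of the convex cone
generated by $\Xi$. The norm hypothesis gives $\eta(s_1)(x)\geq c\|x\|$ on
$\overline{\mathcal K}$. By the minimum principle, every $\eta(s)$ lies in
the open dual cone. Consider the Koszul--Vinberg function
\[
 \Phi(\eta)=\int_{\mathcal K}e^{-\eta(x)}\,dx.
\]
It is $\Gamma$-invariant. It is a constant times the integral of
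$\eta^{-r}$ over a slice of $\mathcal K$, so $\Phi^{-1/r}$ is concave.
Hence $\Phi(\eta(s))^{-1/r}$ descends to a positive superharmonic function
on $\Omega$. This function extends across the polar complement and remains
positive. Consequently $\Phi(\eta(s))$ is bounded over compact subsets of
$\Delta$.

For $x\in\mathcal K$, put
$\vartheta_x(y)=\sum_{\gamma\in\Gamma}e^{-y(\gamma x)}$. Take a small ball
$Q$ about $x/2$. Its translates have equal volume and bounded overlap,
since $\Gamma$ acts properly on $\mathcal K$. Moreover
$\eta\leq\eta(\gamma x)$ on $\gamma Q$. Therefore
\begin{equation}\label{eq:Poincare}
 \sum_\gamma e^{-\eta(\gamma x)}\leq C_x\Phi(\eta).
\end{equation}
The differentials of the $\vartheta_x$ span the cotangent space at
$y_1=y(s_1)$. Indeed, suppose that they all annihilate $v\neq0$. Choose $x$
with $v(x)\neq0$ and with the $y_1(\gamma x)$ pairwise distinct. Then
$\sum_\gamma v(\gamma x)e^{-\tau y_1(\gamma x)}$ vanishes for all $\tau>0$,
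contrary to the uniqueness of Dirichlet series.

Choose $x_1,\ldots,x_r\in\mathcal K$ so that the Jacobian $J$ of the
$\vartheta_{x_i}$ is nonzero at $y_1$. The function $J(y(s))^2$ descends to
$\Omega$. It vanishes at the branch values, since there all the
$d\vartheta_{x_i}$ are fixed by some $\gamma\neq1$.

For $v_i\in\mathcal K$, integration over the simplicial cone which they
generate gives
$|\det(v_1,\ldots,v_r)|\leq\Phi(\eta)\prod_i\eta(v_i)$. Together with
\eqref{eq:Poincare}, this yields
\[
 |J(y(s))|\leq C\,\Phi(\eta(s))^{r+1}e^{-q(t)/2},
 \qquad q(t)=\min_\gamma\eta(s)(\gamma x_1).
\]
Since $x_1$ is interior, $\eta(s)(x_1)$ bounds the coordinates of $s$.
Hence $q(t)\to\infty$ as $t$ approaches $\Delta\setminus\Omega$. By Rad\'o's
theorem, the extension of $J^2$ by zero is holomorphic on $\Delta$. Its
zeros are discrete.

\emph{Step 3: there is no cusp.}
Suppose that $0\notin\Omega$. By Step~2 the covering is unramified over a
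punctured disk about $0$. Lifting to the upper half-plane, we obtain
$y(\tau+1)=y(\tau)\circ\gamma$ for some $\gamma\in\Gamma$.

There is $a<1$ such that $|\arg y(\tau)(x)|<a\pi/2$ for all
$x\in\mathcal K$. The Schwarz--Pick lemma, applied to $y(\tau)(x)^{1/a}$,
gives
\begin{equation}\label{eq:growth}
 |y(\tau)|\leq Ce^{a\operatorname{dist}(\tau,i)}
\end{equation}
for the hyperbolic distance. Taking $\tau=i+k$ shows that $\|\gamma^k\|$
grows polynomially. By Kronecker's theorem $\gamma$ is quasi-unipotent.
After a finite base change, $\gamma=e^{\mathsf N}$ with $\mathsf N$
nilpotent. Then $y(\tau)=g(t)\circ e^{\tau\mathsf N}$, where $g$ is
holomorphic on the punctured disk. By \eqref{eq:growth}, $g$ grows at most
like a power of $\log|t|$, so it extends over $0$.

On a vertical strip, $y(\tau)$ is thus a polynomial in $\tau$ plus $o(1)$.
It is also $O((\operatorname{Im}\tau)^a)$ with $a<1$. Hence it is bounded,
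contradicting $q(t)\to\infty$.
\end{proof}

\subsection{A bundle over the whole family}

\begin{proposition}\label{prop:spread}
In case \textup{(b)}, there are a disk $S$, a surjective holomorphic map
$S\to\Delta$, a $K$-bundle $\cP\to\cX_S$, a finitely generated group $M$ of
holomorphic maps $S\to\widehat K$, and an uncountable set $\Sigma\subset S$
such that:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item every $P_s$ is nondegenerate;
\item for $s\in\Sigma$, the bundle $P_s$ is a model of a good fibre, and
evaluation at $s$ identifies $M$ with its weight group.
\end{enumerate}
In case \textup{(a)}, every point of $\Delta$ has a disk neighbourhood over
which the same holds, provided that it contains uncountably many good
fibres. The models in \textup{(ii)} can then be taken from any prescribed
choice of one model, with $H^1(Y,\OO_Y)=0$, for each good fibre.
\end{proposition}

\begin{proof}
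For each good fibre, choose finitely many holomorphic eigenfunctions whose
weights generate the weight group of its model. We first construct $S$ and
line bundles on $\cX_S$ which restrict to the corresponding $L_\kappa$ on
uncountably many fibres.

\emph{Case (b).} Use the cone over $U$ and its coordinates. Each $L_\kappa$
is trivial or is defined by a component of the boundary of the open orbit
in $X_t$. The $n$-dimensional algebra of diagonal vector fields acts
semisimply on $H^0(X_t,\Theta)$. It is its own centralizer, because it is
transitive on an open set. It is therefore a Cartan subalgebra.

Choose a generically regular section $\xi$ of $\pi_*\Theta_{\cX/\Delta}$.
The generalized kernel of $\operatorname{ad}\xi$ is a free sheaf whose
general fibre is a Cartan subalgebra. The wedge product of a basis defines
a divisor in $\cX$. Cartan subalgebras are conjugate, so on a general good
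fibre this divisor is supported on the boundary, up to an automorphism.
After a finite base change, the components of its general fibre are
restrictions of divisors on the total space. Let $S$ be the universal cover
of the new base.

\emph{Case (a).} Work near $t=0$, where we may assume that the torsion of
$R^2\pi_*\OO$ is supported at the origin. Decompose it into cyclic modules.
This gives $(0,1)$-forms $\eta_1,\ldots,\eta_q$ on $\cX$, restricting to a
basis of $H^1(X_0,\OO)$, with
\[
 \dbar\eta_j=0\quad(j\leq m),\qquad
 \dbar\eta_j=t^{a_j}\beta_j\quad(j>m).
\]
Here $a_j\geq1$, the $\beta_j$ generate the torsion, and
$\eta_1,\ldots,\eta_m$ give a basis of $H^1(X_t,\OO)$ for $t\neq0$.

Let $c\in H^2(\cX,\Z)$ be the Chern class of a line bundle on uncountably
many fibres. Its image in $R^2\pi_*\OO$ is torsion. The smooth line bundle
of class $c$ therefore has a unitary connection $\nabla$ whose
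$(0,2)$-curvature is $\sum_jo_j(t)\beta_j$, with $o_j$ holomorphic. For
$t\neq0$, its holomorphic structures on $X_t$ are
\[
 \nabla^{0,1}+\sum_j\lambda_j\eta_j,\qquad
 \lambda_j=-t^{-a_j}o_j(t)\quad(j>m).
\]
The closure $\Pi_c$ of this set of pairs $(t,\lambda)$ is a submanifold of
$\Delta\times\C^q$. The same formula defines a holomorphic line bundle on
$\cX\times_\Delta\Pi_c$. The locus $E_c\subset\Pi_c$ of bundles with a
nonzero section is closed and analytic.

For a Gauduchon metric $\omega$ on $X_0$, consider the real linear form
\[
 \lambda\longmapsto\int_{X_0}i\,d(\eta-\bar\eta)\wedge\omega^{n-1},
 \qquad\eta=\sum_j\lambda_j\eta_j.
\]
These forms span the real dual of $\C^q$. To see this, note that the
$\omega^{n-1}$ span the real $\partial\dbar$-closed $(n-1,n-1)$-forms. If
all the integrals vanish, duality gives $d(\eta-\bar\eta)=\partial\dbar f$
with $f$ real. Then $\eta'=\eta-\frac12\dbar f$ has closed imaginary part.
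Since $b_1=0$, the form $\eta'$ is $\dbar$-exact, and $\lambda=0$.

Choose $2q$ metrics giving a basis, and extend them to smooth families of
Gauduchon metrics \cite[Section~3]{Popovici}. Each degree is an affine
function of $\lambda$, continuous in $t$, whose linear part does not depend
on $c$. All degrees are nonnegative on $E_c$. Summing them, we obtain over
a smaller disk, independent of $c$,
\[
 \Re\ell(\lambda)\geq\varepsilon|\lambda|-C_c\qquad\text{on }E_c,
\]
for a complex linear form $\ell$.

Apply Lemma~\ref{lem:Siegel}(i) to the bundle on $X_t$ defined by
$\eta_1,\ldots,\eta_m$ and one point of the fibre of $\Pi_c$. It shows that
differences of points in a fibre of $E_c$ lie in a finitely generated
group, with the norm bound stated there. In particular these fibres are
countable.

There are countably many tuples of Chern classes. Hence one irreducible
curve in one fibre product $E_{c_1}\times_\Delta\cdots\times_\Delta E_{c_k}$
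contains uncountably many of the chosen tuples of line bundles. Adjoin a
constant coordinate equal to one. The curve then satisfies the hypotheses
of Lemma~\ref{lem:escape}, so it maps onto the disk. Let $S$ be the
universal cover of its normalization.

\emph{Construction of $\cP$.} In both cases $S$ is a disk. The projection
of each weight group to $\Z$ is onto, since $\C^*$ acts effectively. After
changing the splitting $K=H\times\C^*$, the weight group has a basis
\[
 \kappa_0=(0,1),\qquad\kappa_1,\ldots,\kappa_r\in H^\vee.
\]
Taking tensor products, we get line bundles $\mathscr L_i$ on $\cX_S$ which
restrict to the $L_{\kappa_i}$ over an uncountable set $\Sigma$.

A basis of a free complement to the torsion of $R^1\pi_*\OO$ over $S$
defines an $H$-bundle $\cU$. It is nondegenerate on each fibre, because
$R^1\pi_*\OO\otimes\C(s)\to H^1(X_s,\OO)$ is injective over a curve. For
general $s\in\Sigma$, Lemma~\ref{lem:cohomology}(ii) identifies $U_s$ with
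the given presentation, up to an automorphism of $H$. Together with
$\mathscr L_0$, this defines $\cP$.

For $i\geq1$, the bundle $\mathscr L_i$ is topologically trivial. Its
logarithm gives a holomorphic map $\lambda_i:S\to H^\vee$ with
$\mathscr L_i|_{X_s}\cong L_{\lambda_i(s)}$ for general $s$. On $\Sigma$,
the difference $\lambda_i(s)-\kappa_i$ comes from the countable group
$H^1(\cX_S,\Z)$. Change the logarithm and pass to an uncountable subset of
$\Sigma$ to make it zero. Let $M$ be generated by $\kappa_0$ and the
$\lambda_i$.
\end{proof}

\section{The torus action on a limit}

Fix data $(S,\cP,M,\Sigma)$ as in Proposition~\ref{prop:spread}. We replace
$\Sigma$ by an uncountable subset whenever convenient. Such a set has an
accumulation point in $S$, so analytic identities valid over it hold over
all of $S$.

\begin{proposition}[Specialization]\label{prop:special}
Let $s_0\in S$, and suppose that $X_{s_0}$ has no nonconstant holomorphic
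map to an abelian variety. Then $P_{s_0}$ has an admissible graded
structure whose torus acts on $\cP$ over a neighbourhood of $s_0$.
\end{proposition}

The proof occupies the next three subsections. Write $P_0=P_{s_0}$, and let
$t$ be a coordinate centred at $s_0$.

\subsection{The generic torus}

For $x\in M$ and $j\geq1$, consider the functions whose restriction to each
$K$-orbit in $P_s$ is the character $x(s)$ times a polynomial on $H$ of
degree less than $j$. They are the sections of a vector bundle on $\cX_S$.
Let $V_{x,j}$ be its direct image, and put
\[
 \cA_x=\bigcup_jH^0(S,V_{x,j}),\qquad\cA=\bigoplus_{x\in M}\cA_x.
\]
Let $\mathfrak a$ be the direct image of the $K$-invariant vertical vector
fields on $\cP$. All these sheaves are free of finite rank. We may assume
that they commute with base change at every point of $\Sigma$. Then $\cA$
restricts onto $A(P_s)$ for $s\in\Sigma$.

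By Proposition~\ref{prop:structure}, the torus
$\widetilde G=\Hom(M,\C^*)$ acts on these fibres. Choose
$f_i\in\cA_{x_i}$, $1\leq i\leq N$, with nonzero relative Jacobian. For
$v\in\Lie\widetilde G$, the equations $\xi f_i=v(x_i)f_i$ form a finite
linear system for a section $\xi$ of $\mathfrak a$. It is solvable over
$\Sigma$, so it has a unique meromorphic solution $\xi_v$.

By the identity theorem, $\xi_v$ acts on $\cA_x$ by $v(x)$, these fields
commute, and integral $v$ give $2\pi i$-periodic flows. Thus $\widetilde G$
acts on $\cP$ over the complement $S^\circ$ of a discrete set. We may
assume that $\Sigma\subset S^\circ$, and that a single subtorus
$G_1\subset\widetilde G$ makes $P_s$ an adapted model for every
$s\in\Sigma$.

\subsection{The subtorus without poles}

Let $M_0\subset\widehat K$ be the image of $M$ under evaluation at $s_0$,
and put $G=\Hom(M_0,\C^*)\subset\widetilde G$. Let $\overline\cA$ consist
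of the holomorphic functions $f$, defined over a neighbourhood of $s_0$,
such that $t^kf\in\OO_{S,s_0}\cdot\cA$ for some $k$. For $\kappa\in M_0$,
let $\overline\cA_\kappa$ consist of those for which $t^kf$ involves only
weights $x$ with $x(s_0)=\kappa$. Then
\[
 \overline\cA=\bigoplus_{\kappa\in M_0}\overline\cA_\kappa .
\]
Indeed, weights with different values at $s_0$ define comaximal ideals of
$\OO_{S,s_0}\otimes\operatorname{Sym}\Lie K$. On any given element, the
projections are therefore differential operators with holomorphic
coefficients.

Let $B$ be the restriction of $\overline\cA$ to $P_0$. It is a $K$-stable
subalgebra of $A(P_0)$. Its part $B_\kappa$ has generalized weight
$\kappa$, and its weights generate $M_0$.

Choose $f_1,\ldots,f_N\in\overline\cA$ whose relative Jacobian is nonzero
and vanishes to the least possible order along $P_0$. Their restrictions
are algebraically independent. Otherwise, take a relation $R$ of least
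degree. Some $(\partial_iR)(f)$ is not identically zero on $P_0$, and
replacing $f_i$ by $R(f)/t$ lowers the order of the Jacobian. By
Lemma~\ref{lem:Siegel}(ii), the restrictions have generically independent
differentials.

For $v\in\Lie G$, the field $\xi_v$ acts by a scalar on each
$\overline\cA_\kappa$, so it preserves $\overline\cA$. If it had a pole of
order $a\geq1$, then $t^a\xi_v$ would restrict to a nonzero vector field on
$P_0$ annihilating $B$. This is impossible. Hence $G$ acts on $\cP$ near
$s_0$, and $(M_0,G,B)$ is a graded structure on $P_0$.

\subsection{Admissibility}\label{sec:admissible}

Let $\nu$ be the map of this graded structure. Suppose that
$\xi=\xi_{\nu(b)}$ has a zero on $P_0$. We must show that $b=0$.

Near $s_0$, the zero set of $\xi$ is the fixed set of the compact torus
$\overline{\exp(i\R\nu(b))}$. It is therefore submersive over $S$. By
properness of $\pi$, the field $\xi$ has a zero on every fibre over
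$S^\circ$.

Consider the locus in $\cX_{S^\circ}$ over which $\xi$ vanishes and the
fields of $\Lie K+\Lie\widetilde G$ span a space of dimension at most
$2m+1$. Its closure $W\subset\cX_S$ is analytic, since these fields are
meromorphic in $s$. For $s\in\Sigma$, the fibre $W_s$ is the union of the
tori $O/K$, where $O$ runs through the $G_1$-orbits in the zero set of
$\xi$ which are stable under $K$ and $\widetilde G$. This union is nonempty
by Proposition~\ref{prop:structure}.

Choose a closed irreducible $\widetilde G$-invariant subset $\cT\subset W$
which dominates $S$ and has the least possible dimension. Let
$\widetilde\cT$ be its inverse image in $\cP$.

\begin{lemma}
One has $\dim\cT=m+1$.
\end{lemma}

\begin{proof}
Over $\Sigma$ the fibres are unions of $m$-dimensional tori, so
$\dim\cT\geq m+1$. Suppose that the inequality is strict.

Let $V$ be a finite sum of sheaves $V_{x,j}$ whose weights $x$ have the
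same restriction to $G_1$. Trivialize $V$ and fix $l$. The formula
\[
 p\longmapsto\{f\in V_s:\ord_pf\leq\infty,\ \ord_pf\geq l\},
 \qquad p\in P_s,
\]
defines a meromorphic map from $\widetilde\cT$ to a Grassmannian. It is
given by this formula outside the inverse image of a proper analytic subset
of $\cT$. Over $\Sigma$ it is constant on each orbit $O$, because $G_1$
acts on $V_s$ by scalars. It is therefore invariant under
$K\times\widetilde G$, and descends to $\cT$.

There are countably many such maps. Choose $s\in\Sigma$ so that no
component of $\cT_s$ lies in an exceptional set. Since $\dim\cT_s>m$, there
are points $p,p'$ over one component, outside all exceptional sets, with
distinct images in $Y_s=P_s/G_1$. The valuations $\ord_p$ and $\ord_{p'}$
of $\mathscr M(Y_s)$ have distinct centres, so they are distinct. By
Lemma~\ref{lem:model}, some $G_1$-eigenfunction has different orders at $p$
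and $p'$. One of our maps is thus nonconstant on this component.

We obtain an invariant meromorphic function $g$ on $\cT$ such that
$(g,\pi)$ dominates $\PP^1\times S$. Some component of a level set of $g$
dominates $S$. It is invariant and has smaller dimension, a contradiction.
\end{proof}

We next identify the general fibre of $\cT$, also away from $\Sigma$. Over
$\Sigma$, the stabilizers in $\widetilde G$ of points of $\widetilde\cT$
are algebraic subgroups of codimension $2m+1$. One such subgroup $G'$
occurs over uncountably many points, so it fixes $\widetilde\cT$
pointwise. Let $M'\subset M$ be the character group of $\widetilde G/G'$.
On $\widetilde\cT_s$, the group $K$ acts through the homomorphism
$K\to\widetilde G/G'$ given by the characters $x(s)$, $x\in M'$. This holds
over $\Sigma$, hence over $S^\circ$.

For all but countably many $s$, each component of $\widetilde\cT_s$ is a
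free orbit of $\widetilde G/G'$. Indeed, by minimality of $\cT$, the locus
where the action is not locally free does not dominate $S$. Away from its
image, the orbits are open and closed in the fibre. As $K$ acts properly on
them, it is cocompact in $\widetilde G/G'$ and the stabilizers are finite.
Finally, each nontrivial torsion element can fix a component of a fibre for
only countably many $s$.

Let $\lambda_1,\ldots,\lambda_{2m}:S\to H^\vee$ be a basis of the elements
of $M'$ which are trivial on $\C^*$. Choose the form $\alpha$ smoothly on
$\cX_S$. For these general $s$ near $s_0$, Lemma~\ref{lem:period} gives
\[
 \frac{c_m}{|\det_\R(\lambda_1(s),\ldots,\lambda_{2m}(s))|}
 \leq C\operatorname{vol}(\cT_s).
\]
The fibres of $\cT\to S$ form an analytic family of compact cycles, so
their volumes are locally bounded \cite[Chapter~4]{BM}. It follows that the
$\lambda_j(s_0)$ form a real basis of $H^\vee$.

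Since $\xi$ vanishes on $\widetilde\cT$, we have $\log|x(s_0)(b)|=0$ for
every $x\in M'$. Taking $x=\lambda_j$ shows that the $H$-component of $b$
is zero. Some $x\in M'$ is nontrivial on $\C^*$, so the remaining component
is zero too. This proves Proposition~\ref{prop:special}. \qed

\subsection{The limit theorem}

\begin{theorem}[Limits]\label{thm:limit}
Let $\cX\to\Delta$ be a family of compact complex manifolds.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item Suppose that $b_1(X_t)=0$ and that uncountably many fibres have a
presentation of type $(m,d)$. Then every fibre has a presentation of type
$(m,d)$.
\item Suppose that uncountably many fibres are LVMB manifolds of type
$(m,d)$. Then every fibre without a nonconstant holomorphic map to an
abelian variety has a presentation of type $(m,d)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Work over a disk to which Proposition~\ref{prop:spread} applies. Let $X_0$
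be a fibre without a nonconstant map to an abelian variety; in case (a)
this is any fibre. Choose $s_0\in S$ above it.
Propositions~\ref{prop:special} and~\ref{prop:proper} make $P_{s_0}$ a
model, with Moishezon base $Y_0$.

The group $K$ acts on $Y_0$ through a connected linear algebraic group, so
the Albanese map of $Y_0$ is $K$-invariant. It induces a holomorphic map
from $X_0$ to an abelian variety, which is constant. Thus
$H^1(Y_0,\OO)=0$, and $P_{s_0}/\C^*$ is a presentation.

This proves (b). In case (a), it shows that each condensation point of the
set of good parameters has a neighbourhood consisting of good parameters.
The set of condensation points is then nonempty, open and closed, so it is
all of $\Delta$.
\end{proof}

\part{Deformation classes and examples}

\section{Global consequences}

Theorem~\ref{thm:small} supplies an open set of good fibres, and
Theorem~\ref{thm:limit} carries their structure through the family. An LVM
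manifold has $b_1=0$ exactly when it has at most one indispensable label,
and it is then simply connected.

\begin{corollary}\label{cor:irreducible}
Let $\cX\to S$ be a family over an irreducible complex space. If one fibre
is a simply connected LVM manifold of type $(m,d)$, then every fibre has a
presentation of type $(m,d)$. In particular, every fibre has $h^{0,1}=m$,
contains a compact complex torus of dimension $m$, and admits a locally
free action of $(S^1)^{2m}$ by biholomorphisms.
\end{corollary}

\begin{proof}
Pull back to a resolution, so that $S$ is a connected manifold. The
interior of the set of parameters with a presentation is nonempty by
Theorem~\ref{thm:small}. If it meets a coordinate ball, it contains that
ball: apply Theorem~\ref{thm:limit}(a) to complex lines. It is therefore
all of $S$.

The Hodge number is given by Lemma~\ref{lem:cohomology}, and the complex
torus by Proposition~\ref{prop:structure} and Lemma~\ref{lem:period}. The
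compact part of $G_0$ has the same stabilizers on $X$ as on $U$, because
$H$ has no nontrivial compact subgroup.
\end{proof}

\begin{theorem}[Deformation classes over surfaces]\label{thm:classes}
Let $X$ have $b_1=0$ and a presentation of type $(m,2)$ with rational base.
Then every compact complex manifold deformation equivalent to $X$ has a
presentation of type $(m,2)$ whose base is a projective rational surface.

This applies to every simply connected LVM manifold whose polytope is a
polygon. Every threefold deformation equivalent to a Calabi--Eckmann
$S^3\times S^3$ is of the form $U/\C$, where $U$ is a Seifert
$(\C^*)^2$-bundle over a rational orbifold surface with $b_2=2$, and $\C$
acts by bundle automorphisms.
\end{theorem}

\begin{proof}
We use two facts about surfaces. A stably rational surface is rational.
Rationality is also constant in a locally trivial family of orbifold
surfaces: the minimal resolutions form a smooth family, and Castelnuovo's
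criterion is deformation invariant.

Consider a family over a disk with one fibre of the stated kind. Let
$\Omega$ be the set of all such fibres. By Theorem~\ref{thm:small} and the
two facts, $\Omega$ is open.

Near a point of $\overline\Omega$, apply Proposition~\ref{prop:spread} to
models with rational base over $\Omega$. As in the proof of
Theorem~\ref{thm:limit}, every $P_s$ is a model giving a presentation. By
Propositions~\ref{prop:special} and~\ref{prop:proper}, the torus chosen at
any $s_0$ also serves for all nearby $s$, and the bases form a locally
trivial family. By Lemma~\ref{lem:model}, rationality of the base does not
depend on the choice of torus. It is thus a locally constant property of
$s\in S$. It holds on $\Sigma$, so it holds everywhere. Hence $\Omega$ is
closed, and it is the whole disk.

Toric surfaces are rational, which gives the assertion for polygons. In the
Calabi--Eckmann case, $U$ has the homotopy type of $S^3\times S^3$. The
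rational Leray spectral sequence of $U\to Y$ gives $b_2(Y)=2$.
\end{proof}

\section{Examples}

The first example shows that the LVMB class has to be enlarged. The second
shows that Theorem~\ref{thm:limit} fails without its hypotheses on $b_1$ or
on abelian varieties.

\begin{example}[A non-toric base]\label{ex:nontoric}
Let $Y$ be a smooth projective toric surface of Picard number $2m\geq6$,
and let $U\to Y$ be its universal torsor. For a closed cocompact subgroup
$H\cong\C^m$ of $(\C^*)^{2m}$, the quotient $U/H$ is a simply connected LVM
manifold. The surface $Y$ has small deformations which are blow-ups of
$\PP^2$ at $2m-1$ general points, and the torsor deforms with it. These
surfaces have no nonzero vector fields. Every vector field on the deformed
quotient is therefore tangent to its torus fibres. Its automorphism group
has no open orbit, so it is not an LVMB manifold.
\end{example}

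\begin{example}[A limit without a presentation]\label{ex:failure}
Let $E$ be an elliptic curve and $D$ a divisor of degree two on it. Two
sections without a common zero give an extension
\[
 0\longrightarrow\OO(-D)\longrightarrow\OO^{\oplus2}
 \longrightarrow\OO(D)\longrightarrow0.
\]
Multiplying its class by $t$ gives bundles $\mathcal E_t$, trivial for
$t\neq0$, with $\mathcal E_0=\OO(-D)\oplus\OO(D)$. Put
\[
 X_t=\bigl((\mathcal E_t\setminus0)\times(\C^2\setminus0)\bigr)/\C,
 \qquad w\cdot(v,z)=(e^wv,e^{iw}z).
\]
For $t\neq0$, this is the product of $E$ and a Calabi--Eckmann threefold.
In the terminology of \cite{KLLM}, it is a minimally stable LVM fourfold
over the square, of curvature rank one.

Suppose that $X_0$ had a presentation. By Proposition~\ref{prop:structure}
and Lemmas~\ref{lem:period} and~\ref{lem:cohomology}, it would contain a
torus $F$, homogeneous under global vector fields, such that
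$H^1(X_0,\OO)\to H^1(F,\OO)$ is an isomorphism. Since $H^1(E,\OO)$ injects
into $H^1(X_0,\OO)$, the map $F\to E$ would be nonconstant. Some vector
field on $X_0$ would then project to a nonzero field on $E$.

This field descends along the proper submersion $X_0\to\PP(\mathcal E_0)$.
Its flow preserves the unique negative section, together with its normal
bundle. That bundle has degree $-4$ and is not invariant under
translations, a contradiction.
\end{example}

\end{document}
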